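\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\FBLi}{FBL^{(\infty)}}

\begin{document}

\title[Linear and lattice embeddings of $C(K)$-spaces]{Nonseparable $C(K)$-spaces and lattice embeddability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the compact spaces $K$ such that every Banach lattice with a subspace isomorphic to $C(K)$ has a sublattice isomorphic to $C(K)$. They are the finite disjoint unions of Peano continua. Thus every nonseparable $C(K)$-space fails this property, and in particular $C([0,1]^\Gamma)$ fails it for every uncountable $\Gamma$. In contrast, we show that a $C(K)$-space which contains $C([0,1]^\Gamma)$ as a subspace always contains it as a sublattice. These results answer two questions of Avil\'es, Mart\'inez-Cervantes, Rueda Zoca and Tradacete.
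\end{abstract}

\maketitle

\section{Introduction}

A linear copy of one Banach lattice inside another usually says little about the sublattices of the latter. The classical exception is $c_0$: a Banach lattice contains it as a subspace exactly when it contains it as a sublattice \cite[\S 4.3]{AB}. Let us say that a Banach lattice $X$ has \emph{property} (LE) if every Banach lattice with a subspace isomorphic to $X$ has a closed sublattice which is lattice isomorphic to $X$.

Building on work of Lotz and Rosenthal \cite{LR} and of Ghoussoub \cite{Gho}, Avil\'es, Mart\'inez-Cervantes, Rueda Zoca and Tradacete settled the separable case in \cite{AMRT}. A separable Banach lattice has (LE) if and only if it is lattice embeddable into $C[0,1]$ \cite[Theorem B]{AMRT}. For a space $C(K)$, the latter happens if and only if $K$ is a finite disjoint union of \emph{Peano continua}, that is, of continuous images of $[0,1]$ \cite[Proposition 3.1]{AMRT}. In particular $C([0,1]^\Gamma)$ has (LE) when $\Gamma$ is countable. They asked whether a nonseparable Banach lattice can have (LE), a problem also recorded in \cite{OTTT}, and they raised two questions about the natural candidates \cite[Problems 3.3 and 3.4]{AMRT}:
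\begin{enumerate}[(Q1)]
\item Does $C([0,1]^\Gamma)$ have (LE) for some uncountable set $\Gamma$?
\item If $C([0,1]^\Gamma)$ embeds linearly into $C(K)$, does it embed into $C(K)$ as a sublattice?
\end{enumerate}
As observed in \cite{AMRT}, these candidates pass the obvious test: $C([0,1]^\Gamma)$ is projective, so it is a sublattice of the free Banach lattice that it generates.

\bigskip

Our main result is that \emph{no nonseparable $C(K)$-space has} (LE). This answers (Q1) in the negative and completes the classification of the Banach lattices with an order unit that have (LE) (Theorem \ref{thm:main}). Lattices without an order unit are not treated here. We also prove that (Q2) has a positive answer for every $\Gamma$. All the proofs are carried out in ZFC.

The method has parallels with the study of projectivity in \cite{AMRR}. There, an order unit reduces a problem on Banach lattices to one on compact spaces. Moreover, a sublattice of a free Banach lattice consists of functions that can be evaluated at functionals glued together from unrelated pieces, and a $\Delta$-system argument turns this into a countability statement \cite[Lemma 3.5 and Theorem 4.4]{AMRR}. We use a similar gluing argument twice, with the pressing down lemma in place of the $\Delta$-system lemma.

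Section \ref{sec:free} deals with $C(K)$-sublattices of free Banach lattices. We show that if $K$ is nonmetrizable and $C(K)$ has (LE), then $K$ maps onto $[0,1]^{\omega_1}$ and carries a measure $\lambda$ for which every nonseparable subspace of $C(K)$ remains nonseparable in $L_2(\lambda)$ (Theorem \ref{thm:measure}). The use of translations there goes back to Tkachenko's theorem on $\sigma$-compact groups \cite{Tka} and to \cite{APR}. The combination of an irreducible map with an induction on finite conditions is modelled on the work of Shapiro \cite{Sha} and Koppelberg \cite{Kop} on dyadic spaces and Cohen algebras.

In Section \ref{sec:gauss} we use such a measure to perturb the canonical embedding of $C(K)$ by a Gaussian process. The Banach lattice generated by the perturbed copy has no sublattice isomorphic to $C([0,1]^{\omega_1})$ (Theorem \ref{thm:gauss}), and the main result follows.

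Finally, Section \ref{sec:app} contains the answer to (Q2) (Theorem \ref{thm:cubes}) and some applications. For positive embeddings, (Q2) was answered by Plebanek \cite[Corollary 4.6]{Ple1}, and we borrow the use of finite-valued maps from \cite{Ple1,Ple2}. When $|\Gamma|$ has uncountable cofinality, the conclusion can also be deduced from Talagrand's work on copies of $\ell_1(\Gamma)$ \cite{Tal}. The point of our argument is that it covers all cardinals.

\section{Free Banach lattices and their $C(K)$-sublattices}\label{sec:free}

In this section we extract topological and measure-theoretic information on $K$ from a lattice embedding of $C(K)$ into a free Banach lattice. We begin with some notation. Scalars are real, compact spaces are Hausdorff, and dual spaces carry the weak* topology. An ordinal is identified with the set of its predecessors.

\begin{defn}
Let $E$ be a Banach space. The space $\FBLi[E]$ is the closed sublattice of $C(B_{E^*})$ generated by the evaluations $\delta_x(\mu)=\mu(x)$, $x\in E$ (see \cite{OTTT}).
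\end{defn}

The map $x\mapsto\delta_x$ is a linear isometry. Every $y\in\FBLi[E]$ extends by positive homogeneity to a function on $E^*$ that is continuous on bounded sets. Being a limit of a sequence of lattice expressions in the $\delta_x$, it is \emph{determined} by some countable set $F\subseteq E$, in the sense that $y(\mu+h)=y(\mu)$ for all $\mu\in E^*$ and $h\in F^\perp$.

We will apply the pressing down lemma in the following form. Suppose that $(S_\alpha)_{\alpha<\omega_1}$ is an increasing family of countable sets, that $S_\alpha=\bigcup_{\beta<\alpha}S_\beta$ for limit $\alpha$, and that an element $s_\alpha\in S_\alpha$ is given for each limit $\alpha$. Then $s_\alpha$ takes the same value for uncountably many $\alpha$.

\bigskip

For the rest of the section, $K$ is a compact space with the countable chain condition (ccc), and $J\colon C(K)\to\FBLi[E]$ is a lattice embedding, scaled so that $\|Jf\|\geq\|f\|$. Put $u=J1$. If $u(\mu)>0$, then $f\mapsto Jf(\mu)/u(\mu)$ is a unital lattice homomorphism, so there is a point $\Phi(\mu)\in K$ with
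\[
Jf(\mu)=u(\mu)\,f(\Phi(\mu))\qquad (f\in C(K)).
\]
The map $\Phi$ is continuous on bounded subsets of $\{u>0\}$. It sends the compact set $\{\mu\in B_{E^*}:u(\mu)\geq 1/2\}$ onto $K$, since a norm-one function $f$ vanishing on the image would satisfy $\|Jf\|\leq 1/2$. Let $Z$ be a minimal closed subset of this set with $\Phi(Z)=K$.

By minimality, every nonempty relatively open $O\subseteq Z$ contains $Z\cap\Phi^{-1}(V)$ for a nonempty open $V\subseteq K$, namely $V=K\setminus\Phi(Z\setminus O)$. This has two consequences. First, the preimage in $Z$ of a dense open subset of $K$ is dense in $Z$. Second, given $x\in E$ and $n\in\N$, every nonempty open subset of $K$ contains a nonempty cozero set $V$ such that
\begin{equation}\label{eq:osc}
|\mu(x)-\mu'(x)|\leq 1/n\qquad\text{for all }\mu,\mu'\in Z\cap\Phi^{-1}(V).
\end{equation}
By the ccc, there is a countable family $\mathcal V(x,n)$ of such cozero sets whose union is dense in $K$.

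Write $C(K)=\{g_\xi:\xi<\kappa\}$. Closing off in $\omega$ steps, we find for each $\xi<\kappa$ countable sets $\mathcal A_\xi\subseteq C(K)$ and $F_\xi\subseteq E$ such that:
\begin{itemize}
\item $1,g_\xi\in\mathcal A_\xi$;
\item $Jf$ is determined by $F_\xi$ for every $f\in\mathcal A_\xi$;
\item for $x\in F_\xi$ and $n\in\N$, each member of $\mathcal V(x,n)$ is the cozero set of a function in $\mathcal A_\xi$.
\end{itemize}
For $I\subseteq\kappa$ put $\mathcal A_I=\bigcup_{\xi\in I}\mathcal A_\xi$ and $F_I=\bigcup_{\xi\in I}F_\xi$. A subset of $K$ is \emph{$I$-open} if it is open for the coarsest topology that makes all the functions in $\mathcal A_I$ continuous. Thus the $\kappa$-open sets are just the open sets.

The next lemma is the gluing step.

\begin{lem}\label{lem:glue}
Let $I\subseteq\kappa$ and let $\mu_0,\mu_1\in Z$ agree on $F_I$. Let $W_0,W_1$ be open neighborhoods of $\Phi(\mu_0),\Phi(\mu_1)$ respectively. Then there is a nonempty $I$-open set $V$ such that every nonempty $I$-open subset of $V$ meets both $W_0$ and $W_1$.
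\end{lem}

\begin{proof}
If $I=\emptyset$, take $V=K$. Suppose that $I\neq\emptyset$. For $\mu\in Z$ and $h\in F_I^\perp$ we have $u(\mu+h)=u(\mu)>0$, and every function in $\mathcal A_I$ takes the same value at $\Phi(\mu+h)$ and at $\Phi(\mu)$. Hence these two points belong to the same $I$-open sets. Consider
\[
O_l=\{\mu\in Z:\Phi(\mu+h)\in W_l\text{ for some }h\in F_I^\perp\}\qquad(l=0,1).
\]
These sets are open in $Z$, and whether $\mu\in Z$ belongs to $O_l$ depends only on $\mu|_{F_I}$. In particular $\mu_0\in O_0\cap O_1$. As $Z$ is compact, $O_0\cap O_1$ is open in $Z$ for the topology of pointwise convergence on $F_I$. So there are $x_1,\dots,x_k\in F_I$ and $n\in\N$ such that
\[
\{\mu\in Z:|\mu(x_j)-\mu_0(x_j)|<2/n\text{ for }j\leq k\}\subseteq O_0\cap O_1 .
\]
The open set $\bigcap_{j\leq k}\bigcup\mathcal V(x_j,n)$ is dense in $K$, so its preimage is dense in $Z$. Therefore we can find $\mu\in Z$ and $V_j\in\mathcal V(x_j,n)$ with $|\mu(x_j)-\mu_0(x_j)|<1/n$ and $\Phi(\mu)\in V_j$ for $j\leq k$. The set $V=\bigcap_jV_j$ is nonempty and $I$-open, and $Z\cap\Phi^{-1}(V)\subseteq O_0\cap O_1$ by \eqref{eq:osc}.

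Let $V'\subseteq V$ be nonempty and $I$-open, and take $\mu'\in Z$ with $\Phi(\mu')\in V'$. For $l=0,1$ there is $h\in F_I^\perp$ with $\Phi(\mu'+h)\in W_l$, and this point also lies in $V'$.
\end{proof}

We now describe the open sets of $K$ by finite pieces of data. For each $\xi<\kappa$, let $(U_{\xi,n})_{n\geq1}$ be a base for the $\{\xi\}$-open sets.

\begin{defn}
A \emph{condition} is a map $c$ that assigns to each $\xi<\kappa$ a finite sequence $c(\xi)$ of positive integers, which is empty outside a finite set called the \emph{support} of $c$. We write $c'\geq c$ if $c(\xi)$ is an initial segment of $c'(\xi)$ for every $\xi$. The condition $c|I$ equals $c$ on $I$ and is empty elsewhere. We put
\[
U_\xi(c)=\bigcap\{U_{\xi,n}:n\text{ occurs in }c(\xi)\},\qquad [c]=\bigcap_{\xi<\kappa}U_\xi(c),
\]
an empty intersection being $K$. We call $c$ \emph{coherent} if, for each $\xi<\kappa$, every nonempty $\xi$-open subset of $[c|\xi]$ meets $U_\xi(c)$.
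\end{defn}

The sets $[c]$, with $c$ supported in $I$, form a base for the $I$-open sets.

\begin{lem}\label{lem:cond}
\begin{enumerate}
\item If finitely many coherent conditions $c_1,\dots,c_k$ have a common extension, then $[c_1]\cap\dots\cap[c_k]\neq\emptyset$.
\item If $c$ is coherent and $W\subseteq[c]$ is a nonempty open set, then there is a coherent $c'\geq c$ with $[c']\subseteq W$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $c$ be the least common extension, so that $[c]=\bigcap_j[c_j]$. For each $\xi$ there is $j$ with $c(\xi)=c_j(\xi)$, and $[c|\xi]\subseteq[c_j|\xi]$. Hence $c$ is coherent. If the $\xi$-open set $[c|\xi]$ is nonempty, then it meets $U_\xi(c)$. Going through the support in increasing order, we get $[c]\neq\emptyset$.

(2) We prove by induction on $\xi\leq\kappa$ that, if $c$ is supported in $\xi$ and $W$ is $\xi$-open, then $c'$ can be found with support in $\xi$. For $\xi=0$ take $c'=c$. If $\xi$ is a limit ordinal, there is $\eta<\xi$ such that $c$ is supported in $\eta$ and $W$ contains a nonempty $\eta$-open set, so the inductive hypothesis applies.

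Suppose now that $c$ is supported in $\xi+1$ and $W$ is $(\xi+1)$-open. Choose a $\xi$-open set $W'\subseteq[c|\xi]$ and $n$ such that $\emptyset\neq W'\cap U_{\xi,n}\subseteq W$. Lemma \ref{lem:glue}, with $\mu_0=\mu_1$, gives a nonempty $\xi$-open set $V$ all of whose nonempty $\xi$-open subsets meet $W'\cap U_{\xi,n}$. In particular $V\cap W'\neq\emptyset$. By the inductive hypothesis there is a coherent $c''\geq c|\xi$, supported in $\xi$, with $[c'']\subseteq V\cap W'$. Let $c'$ agree with $c''$ except at $\xi$, where $c'(\xi)$ is $c(\xi)$ followed by $n$. Since $W\subseteq U_\xi(c)$, we have $W'\cap U_{\xi,n}\subseteq U_\xi(c')$, so $c'$ is coherent. Finally, $c'\geq c$ and $[c']\subseteq W'\cap U_{\xi,n}\subseteq W$.
\end{proof}

We can now prove the main result of the section.

\begin{thm}\label{thm:measure}
Let $K$ be a compact space with the ccc such that $C(K)$ is lattice embeddable into $\FBLi[E]$ for some Banach space $E$. Then:
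\begin{enumerate}
\item There is a Radon probability $\lambda$ on $K$ such that every nonseparable subspace of $C(K)$ has nonseparable image in $L_2(\lambda)$.
\item If $K$ is not metrizable, then $K$ maps continuously onto $[0,1]^{\omega_1}$.
\end{enumerate}
\end{thm}

\begin{proof}
Give $\N=\{1,2,\dots\}$ the probability with weights $2^{-n}$, and let $P$ be the product probability on $\Omega=(\N^{\N})^\kappa$. For a condition $c$, let $\langle c\rangle$ be the set of all $r\in\Omega$ such that $c(\xi)$ is an initial segment of $r(\xi)$ for every $\xi$. These events have positive probability, and conditions with pairwise disjoint supports define independent events. By Lemma \ref{lem:cond}(1) and compactness, for each $r\in\Omega$ we can choose a point
\[
z(r)\in\bigcap\big\{\overline{[c]}: c\text{ is coherent and }r\in\langle c\rangle\big\}.
\]
Extend the integral with respect to $P$ to a positive functional $\mathbb M$ on the space of all bounded functions on $\Omega$, and define $\lambda$ by $\int f\,d\lambda=\mathbb M(f\circ z)$ for $f\in C(K)$.

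Call a countable set $I\subseteq\kappa$ \emph{closed} if the following holds for all conditions $t,e$ supported in $I$: if there is a coherent $c\geq t$ with $[c]\subseteq[e]$, then there is one supported in $I$. Every countable set is contained in a closed one, and the union of an increasing sequence of closed sets is closed.

Let $D$ be a nonseparable subspace of $C(K)$.

\medskip
\noindent\emph{Claim. For every closed $I$ there are $f\in D$, rational numbers $a<b$, coherent conditions $c^0,c^1$, and a condition $t$ supported in $I$, such that $f<a$ on $[c^0]$, $f>b$ on $[c^1]$, and $t\geq c^l|I$ for $l=0,1$.}
\medskip

The image of $Z$ in $\R^{F_I}$ is compact and metrizable. Hence the functions $f\in C(K)$ for which $f\circ\Phi|_Z$ factors through this image form a separable space. So there are $f\in D$, rationals $a<b$, and $\mu_0,\mu_1\in Z$ that agree on $F_I$, with
\[
f(\Phi(\mu_0))<a<b<f(\Phi(\mu_1)).
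\]
Apply Lemma \ref{lem:glue} to $W_0=\{f<a\}$ and $W_1=\{f>b\}$. We may take the resulting set of the form $V=[e]$, with $e$ supported in $I$. By Lemma \ref{lem:cond}(2), applied to the empty condition, there is a coherent $c^1$ with $[c^1]\subseteq V\cap W_1$. As $I$ is closed, there is a coherent $c\geq c^1|I$, supported in $I$, with $[c]\subseteq V$. The set $[c]$ is nonempty and $I$-open, so it meets $W_0$. Thus there is a coherent $c^0\geq c$ with $[c^0]\subseteq W_0$. Taking $t=c^0|I$ proves the Claim.

We now construct an increasing family $(I_\alpha)_{\alpha<\omega_1}$ of closed sets, taking unions at limit ordinals. Given $I_\alpha$, let $f_\alpha,a_\alpha,b_\alpha,c^0_\alpha,c^1_\alpha,t_\alpha$ be provided by the Claim, and let $I_{\alpha+1}\supseteq I_\alpha$ contain the supports of $c^0_\alpha$ and $c^1_\alpha$. The conditions $d^l_\alpha=c^l_\alpha|(\kappa\setminus I_\alpha)$ are supported in $I_{\alpha+1}\setminus I_\alpha$.

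By pressing down, there are an uncountable $S\subseteq\omega_1$, a condition $t$, and numbers $a<b$ and $\varepsilon>0$ such that, for all $\alpha\in S$,
\[
t_\alpha=t,\qquad a_\alpha=a,\qquad b_\alpha=b,\qquad P\langle d^0_\alpha\rangle,\,P\langle d^1_\alpha\rangle\geq\varepsilon .
\]
The support of $t$ and the sets $I_{\alpha+1}\setminus I_\alpha$, $\alpha\in S$, are pairwise disjoint. Since $\langle t\rangle\cap\langle d^l_\alpha\rangle\subseteq\langle c^l_\alpha\rangle$, we have for $\alpha\in S$
\begin{equation}\label{eq:ab}
f_\alpha\circ z\leq a\ \text{ on }\langle t\rangle\cap\langle d^0_\alpha\rangle,\qquad
f_\alpha\circ z\geq b\ \text{ on }\langle t\rangle\cap\langle d^1_\alpha\rangle .
\end{equation}
It follows that, for distinct $\alpha,\beta\in S$,
\[
\int(f_\alpha-f_\beta)^2\,d\lambda\geq(b-a)^2\,P\big(\langle t\rangle\cap\langle d^0_\alpha\rangle\cap\langle d^1_\beta\rangle\big)\geq(b-a)^2\varepsilon^2P\langle t\rangle .
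\]
This proves (1).

For (2), take $D=C(K)$ and define $\psi\colon K\to[0,1]^S$ by
\[
\psi_\alpha=\Big(\frac{f_\alpha-a}{b-a}\vee0\Big)\wedge1 .
\]
For each $p\in\{0,1\}^S$ there is $r\in\langle t\rangle\cap\bigcap_{\alpha\in S}\langle d_\alpha^{p(\alpha)}\rangle$, and $\psi(z(r))=p$ by \eqref{eq:ab}. So $\psi(K)\supseteq\{0,1\}^S$. Identify $S$ with $\omega_1\times\N$ and compose $\psi$ with the map $p\mapsto\big(\sum_n2^{-n}p(\alpha,n)\big)_{\alpha<\omega_1}$. The result is a continuous surjection from $K$ onto $[0,1]^{\omega_1}$.
\end{proof}

\section{Lattice embeddability of $C(K)$}\label{sec:gauss}

The purpose of this section is to construct the Banach lattices that witness the failure of (LE). Fix a Banach space $E$, a number $\varepsilon>0$, a set $\Lambda$, and an operator $G\colon E\to\ell_2(\Lambda)$ with $\|G\|\leq\varepsilon$.

Let $L_1=L_1(\R^\Lambda)$, where $\R^\Lambda$ carries the product of the standard Gaussian measures. Let $W\colon\ell_2(\Lambda)\to L_1$ be the contraction that sends each unit vector $e_i$ to the $i$-th coordinate function. Consider the space of all maps $y\colon E^*\to L_1$ that are weak*-to-norm continuous on bounded sets and satisfy $\|y(\mu)\|_1/\|\mu\|^2\to0$ as $\|\mu\|\to\infty$. It is a Banach lattice under the pointwise operations and the norm
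\[
\|y\|=\sup_{\mu\in E^*}\frac{\|y(\mu)\|_1}{\max\{1,\|\mu\|^2\}} .
\]
For $x\in E$ we define an element of this lattice by
\[
(Tx)(\mu)=\mu(x)\,1+W(Gx).
\]
Since $W(Gx)$ has mean zero, $|\mu(x)|\leq\|(Tx)(\mu)\|_1\leq(\|\mu\|+\varepsilon)\|x\|$. Therefore
\begin{equation}\label{eq:T}
\|x\|\leq\|Tx\|\leq(1+\varepsilon)\|x\|.
\end{equation}

\begin{defn}
We denote by $Y_G$ the closed sublattice generated by $T(E)$.
\end{defn}

A function or a set \emph{depends on} $\Lambda_0\subseteq\Lambda$ if it is measurable with respect to the coordinates in $\Lambda_0$. For each $y\in Y_G$ there is a countable set $\Lambda(y)$ on which all the values $y(\mu)$ depend. Indeed, this is true for the generators, and it is preserved by linear combinations, lattice operations and limits of sequences.

The elements of $Y_G$ have the following unique continuation property. It is the reason why we work on the whole of $E^*$ rather than on its unit ball.

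\begin{lem}\label{lem:uc}
Let $A\subseteq\R^\Lambda$ depend on $\Lambda_0$, and put $E_0=G^{-1}(\ell_2(\Lambda_0))$. If $y\in Y_G$ and $y(\mu)=0$ a.e.\ on $A$, then $y(\mu+h)=0$ a.e.\ on $A$ for every $h\in E_0^\perp$.
\end{lem}

\begin{proof}
For $i\in\Lambda$ let $h_i\in E^*$ be given by $h_i(x)=(Gx)_i$. For $s\in\R$ let $\theta_{i,s}$ be the translation of $\R^\Lambda$ by $se_i$. It preserves null sets, so composition with $\theta_{i,s}$ is continuous for convergence in measure. We have
\begin{equation}\label{eq:cov}
y(\nu+sh_i)=y(\nu)\circ\theta_{i,s}\qquad(y\in Y_G,\ \nu\in E^*),
\end{equation}
because this holds for $y=Tx$ and is preserved by linear combinations, lattice operations and limits.

Fix $y$ and put
\[
S=\{\nu\in E^*:y(\nu)=0\text{ a.e.\ on }A\},\qquad N=\{h\in E^*:S+\R h\subseteq S\}.
\]
The set $S$ meets every closed ball in a weak*-closed set, and hence so does the linear subspace $N$. By the Krein--\v Smulian theorem, $N$ is weak*-closed. If $i\notin\Lambda_0$, then $A$ is invariant under every $\theta_{i,s}$, so $h_i\in N$ by \eqref{eq:cov}. Thus $N$ contains the weak*-closed span of $\{h_i:i\notin\Lambda_0\}$, which is $E_0^\perp$.
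\end{proof}

Next we see how the points of a cube are represented in $Y_G$. We write $\pi_\alpha$ for the coordinate functions on $[0,1]^{\omega_1}$.

\begin{lem}\label{lem:witness}
Let $J\colon C([0,1]^{\omega_1})\to Y_G$ be a lattice homomorphism with $\|Jf\|\geq\|f\|$ for all $f$. Put $u=J1$, $y_\alpha=J\pi_\alpha$ and $\Lambda_\beta=\Lambda(u)\cup\bigcup_{\alpha<\beta}\Lambda(y_\alpha)$. Then there is $R>0$ with the following property. For every $p\in[0,1]^{\omega_1}$ there are $\mu\in RB_{E^*}$, $\beta<\omega_1$, and a set $A$ depending on $\Lambda_\beta$, such that $\int_Au(\mu)\geq1$ and, for each $\alpha<\omega_1$,
\[
y_\alpha(\mu)=p(\alpha)\,u(\mu)\quad\text{a.e.\ on }A.
\]
\end{lem}

\begin{proof}
Choose $R\geq1$ such that $\|u(\mu)\|_1\leq\frac12\|\mu\|^2$ whenever $\|\mu\|>R$. Fix $p$. For a finite set $F\subseteq\omega_1$ and $n\in\N$, let
\[
w_{F,n}=\Big(u-n\sum_{\alpha\in F}|y_\alpha-p(\alpha)u|\Big)^+ .
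\]
This is the image under $J$ of a function that equals $1$ at $p$, so $\|w_{F,n}\|\geq1$. Also $0\leq w_{F,n}\leq u$. By the choice of $R$, the compact sets
\[
\{\mu\in RB_{E^*}:\|w_{F,n}(\mu)\|_1\geq1\}
\]
are nonempty. They decrease as $F$ and $n$ increase, so they have a common point $\mu$.

The decreasing net $(w_{F,n}(\mu))$ converges in $L_1$ to a function $w$ with $0\leq w\leq u(\mu)$ and $\|w\|_1\geq1$. As $w$ is the limit of a sequence of terms of the net, it depends on $\Lambda_\beta$ for some $\beta<\omega_1$. Let $A=\{w>0\}$. Then $\int_Au(\mu)\geq1$. For all $\alpha$ and $n$ we have $w_{\{\alpha\},n}(\mu)>0$ a.e.\ on $A$, that is, $|y_\alpha(\mu)-p(\alpha)u(\mu)|<u(\mu)/n$ a.e.\ on $A$. Letting $n\to\infty$ finishes the proof.
\end{proof}

\begin{thm}\label{thm:gauss}
Suppose that $G^{-1}(\ell_2(\Lambda_0))$ is separable for every countable $\Lambda_0\subseteq\Lambda$. Then $C([0,1]^{\omega_1})$ is not lattice embeddable into $Y_G$.
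\end{thm}

\begin{proof}
Assume that there is a lattice embedding. After scaling it, we can use Lemma \ref{lem:witness} and its notation. Put
\[
B=RB_{E^*},\qquad M=\max_{\mu\in B}\|u(\mu)\|_1\geq1,\qquad \eta=\frac1{10M}.
\]
For each $\beta<\omega_1$ choose a countable dense subset $D_\beta$ of $G^{-1}(\ell_2(\Lambda_\beta))$, and let $C_\alpha=\bigcup_{\beta<\alpha}D_\beta$.

Fix a limit ordinal $\alpha<\omega_1$, and let $O_\alpha$ be the set of all pairs $(\mu,\mu')\in B\times B$ such that
\[
\|y_\alpha(\mu+h)-y_\alpha(\mu')\|_1<\eta\qquad\text{for some }h\in C_\alpha^\perp .
\]
This set is open in $B\times B$. It contains every pair that agrees on $C_\alpha$, as we see by taking $h=\mu'-\mu$. By compactness, there are a finite set $F_\alpha\subseteq C_\alpha$ and $n_\alpha\in\N$ such that $O_\alpha$ contains every pair with $|\mu(x)-\mu'(x)|\leq1/n_\alpha$ for $x\in F_\alpha$. By pressing down, $(F_\alpha,n_\alpha)$ has a constant value $(F,n)$ on an uncountable set $S$ of limit ordinals.

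Split $S$ into uncountable sets $S_1,S_2,\dots$, and let $p_j\in[0,1]^{\omega_1}$ be the characteristic function of $S_j$. Let $\mu_j,\beta_j,A_j$ be given by Lemma \ref{lem:witness} for $p_j$. The set $u(B)$ is norm compact and $F$ is finite. So, after passing to a subsequence, there is $w\in u(B)$ such that for all $j$ and $l$
\[
\|u(\mu_j)-w\|_1<\eta,\qquad |\mu_j(x)-\mu_l(x)|\leq1/n\quad(x\in F).
\]
In particular $\int_{A_j}w\geq1/2$, while $w\geq0$ and $\int w\leq M$. For every $k\in\N$, the Cauchy--Schwarz inequality gives
\[
\frac{k^2}{4}\leq\Big(\int w\sum_{j\leq k}\chi_{A_j}\Big)^2\leq M\sum_{j,l\leq k}\int_{A_j\cap A_l}w .
\]
The diagonal terms contribute at most $kM^2$ to the right-hand side. Taking $k$ large, we find $j\neq l$ with $\int_{A_j\cap A_l}w\geq\frac1{5M}=2\eta$. Hence
\begin{equation}\label{eq:big}
\int_{A_j\cap A_l}u(\mu_l)>\eta .
\end{equation}

Pick $\alpha\in S_l$ with $\alpha>\beta_j$. Since $(\mu_j,\mu_l)\in O_\alpha$, there is $h\in C_\alpha^\perp$ with
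\[
\|y_\alpha(\mu_j+h)-y_\alpha(\mu_l)\|_1<\eta .
\]
As $p_j(\alpha)=0$, the function $y_\alpha(\mu_j)$ vanishes a.e.\ on $A_j$. The set $A_j$ depends on $\Lambda_{\beta_j}$, and $h$ annihilates $D_{\beta_j}$. By Lemma \ref{lem:uc}, $y_\alpha(\mu_j+h)$ also vanishes a.e.\ on $A_j$. On the other hand, $p_l(\alpha)=1$, so $y_\alpha(\mu_l)=u(\mu_l)$ a.e.\ on $A_l$. Thus $\int_{A_j\cap A_l}u(\mu_l)<\eta$, contrary to \eqref{eq:big}.
\end{proof}

We need one more known result. The free Banach lattice $FBL[E]$ of \cite{ART} contains $E$ isometrically, and every family of pairwise disjoint nonzero elements of $FBL[E]$ is countable \cite[Theorem 1.2]{APR}.

\begin{thm}\label{thm:main}
For a nonempty compact space $K$, the following are equivalent:
\begin{enumerate}
\item $C(K)$ has property {\rm(LE)};
\item $C(K)$ is lattice embeddable into $C[0,1]$;
\item $K$ is a finite disjoint union of Peano continua.
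\end{enumerate}
Moreover, if $K$ is not metrizable and $\varepsilon>0$, then there is a Banach lattice which has a subspace $(1+\varepsilon)$-isomorphic to $C(K)$ and into which $C(K)$ is not lattice embeddable.
\end{thm}

\begin{proof}
For metrizable $K$, the equivalence is \cite[Theorem B and Proposition 3.1]{AMRT}. For nonmetrizable $K$, both (2) and (3) fail. So it suffices to prove the last assertion.

Let $E=C(K)$. If $C(K)$ is not lattice embeddable into one of $FBL[E]$ and $\FBLi[E]$, we are done, because both contain $E$ isometrically. Otherwise, the embedding into $FBL[E]$ shows that $K$ has the ccc, and Theorem \ref{thm:measure} applies.

Let $\lambda$ be the measure given there, identify $L_2(\lambda)$ with some $\ell_2(\Lambda)$, and let $G\colon E\to\ell_2(\Lambda)$ be $\varepsilon$ times the canonical map. By Theorem \ref{thm:measure}(1), $G$ satisfies the hypothesis of Theorem \ref{thm:gauss}. Hence $C([0,1]^{\omega_1})$ is not lattice embeddable into $Y_G$. By Theorem \ref{thm:measure}(2), $C([0,1]^{\omega_1})$ is a sublattice of $C(K)$. So $C(K)$ is not lattice embeddable into $Y_G$ either. Finally, $Y_G$ contains a $(1+\varepsilon)$-isomorphic copy of $C(K)$ by \eqref{eq:T}.
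\end{proof}

\section{Tychonoff cubes and applications}\label{sec:app}

We now turn to the spaces $C([0,1]^\Gamma)$. For them, Theorem \ref{thm:main} holds in a stronger form.

\begin{cor}\label{cor:cube}
For every set $\Gamma$ and every $\varepsilon>0$, there is a Banach lattice which has a subspace $(1+\varepsilon)$-isomorphic to $C([0,1]^\Gamma)$ and no sublattice isomorphic to $C([0,1]^{\omega_1})$.
\end{cor}

\begin{proof}
The cube has the ccc. Let $E=\ell_1(\Gamma\cup\{0\})$, where $0\notin\Gamma$. For $f\in C([0,1]^\Gamma)$ and $\mu\in B_{E^*}$, put
\[
Jf(\mu)=\mu_0\,f\Big(\big((\mu_\gamma/\mu_0)^+\wedge1\big)_{\gamma\in\Gamma}\Big)\quad\text{if }\mu_0>0,
\]
and $Jf(\mu)=0$ otherwise. Then $J$ is an isometric lattice homomorphism. It sends $1$ to $\delta_{e_0}^+$ and the coordinate functions to $\delta_{e_\gamma}^+\wedge\delta_{e_0}^+$, so its range lies in $\FBLi[E]$. Now apply Theorem \ref{thm:measure}(1) and Theorem \ref{thm:gauss} as in the previous proof.
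\end{proof}

Our next aim is to show that, for uncountable $\Gamma$, such a Banach lattice is never a $C(K)$-space. Recall that a \emph{local $\pi$-base} at a point is a family of nonempty open sets such that every neighborhood of the point contains one of them. We use the following theorem of Shapirovskii.

\begin{thm}[\cite{Sap}; see also {\cite[3.18]{Juh}}]\label{thm:sap}
Let $\Gamma$ be uncountable. A compact space $K$ maps continuously onto $[0,1]^\Gamma$ if and only if it has a nonempty closed subspace $F$ in which no point has a local $\pi$-base of cardinality less than $|\Gamma|$.
\end{thm}

For a relation $\mathcal R\subseteq K\times Q$ and $F\subseteq K$, we write $\mathcal R[F]=\{p:(x,p)\in\mathcal R\text{ for some }x\in F\}$.

\begin{lem}\label{lem:rel}
Let $Q=[0,1]^\Gamma$, and suppose that $C(Q)$ embeds linearly into $C(K)$. Then there is a closed set $\mathcal R\subseteq K\times Q$ such that $\mathcal R[\{x\}]$ is finite for every $x\in K$ and $\mathcal R[K]$ has nonempty interior.
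\end{lem}

\begin{proof}
Let $T\colon C(Q)\to C(K)$ be an operator with $\|Tf\|\geq\|f\|$. For $x\in K$, let $\mu_x$ be the measure on $Q$ given by $\mu_x(f)=Tf(x)$. For countable $I\subseteq\Gamma$, let $\mu_x^I$ be its image on $Q_I=[0,1]^I$. We regard $C(Q_I)$ as a subspace of $C(Q)$.

We first check that for every $p\in Q_I$ there is $x\in K$ with $|\mu_x^I(\{p\})|\geq3/4$. By the Hahn--Banach theorem, there is a measure $\nu$ on $K$ with $\|\nu\|\leq1$ and $\int Tf\,d\nu=f(p)$ for all $f\in C(Q_I)$. Apply this to a bounded sequence that converges pointwise to $\chi_{\{p\}}$. By dominated convergence, $\int\mu_x^I(\{p\})\,d\nu(x)=1$, which gives the desired $x$.

Consider the triples $(g,r,U)$ in which $g$ is a rational polynomial in the coordinates truncated to $[-1,1]$, $r$ is a rational number, and $U$ is a nonempty basic open box with rational endpoints. Only countably many triples involve just coordinates from a given countable set $I$. Call such a triple \emph{good for $I$} if, for a dense set of points $p$ of $U$ (seen inside $Q_I$), there is $x\in K$ with
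\begin{equation}\label{eq:good}
|\mu_x^I(\{p\})|\geq\tfrac34,\qquad\|\mu_x^I\|\leq r,\qquad\mu_x(g)\geq r-\tfrac14 .
\end{equation}
Every $p\in Q_I$ satisfies \eqref{eq:good} for some $x$, $g$ and $r$. By the Baire category theorem, some triple is good for $I$.

In fact, there is a single triple which is good for a cofinal family of countable sets $I$. Otherwise, assign to each triple a countable set such that the triple is good for none of its countable supersets. Then choose a countable $I$ that contains the set assigned to every triple with coordinates in $I$. No triple is good for this $I$, a contradiction.

Fix such a triple $(g,r,U)$. For $p\in Q$, let $\mathcal N_p$ be the set of all continuous $\varphi\colon Q\to[0,1]$ that equal $1$ on a neighborhood of $p$. Define
\[
\mathcal R=\{(x,p)\in K\times Q: T(g\varphi)(x)\geq1/2\text{ for all }\varphi\in\mathcal N_p\}.
\]
This set is closed, because a function in $\mathcal N_p$ also belongs to $\mathcal N_{p'}$ for all $p'$ near $p$. If $(x,p)\in\mathcal R$, then $|\mu_x|(\{p\})\geq1/2$. Hence $\mathcal R[\{x\}]$ is finite.

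It remains to see that $U\subseteq\mathcal R[K]$. Let $p\in U$ and $\varphi_1,\dots,\varphi_k\in\mathcal N_p$. Continuous functions on $Q$ depend on countably many coordinates, so we can choose $I$ for which the triple is good and $\varphi_1,\dots,\varphi_k\in C(Q_I)$. There are then $p'\in Q_I$ and $x\in K$ satisfying \eqref{eq:good}, with $\varphi_j(p')=1$ for all $j$. The measure $|\mu_x^I|-g\mu_x^I$ is positive and has mass at most $1/4$. Therefore
\[
T(g\varphi_j)(x)\geq\int\varphi_j\,d|\mu_x^I|-\tfrac14\geq\tfrac12\qquad(j\leq k).
\]
By compactness of $K$, there is $x$ with $(x,p)\in\mathcal R$.
\end{proof}

\begin{thm}\label{thm:cubes}
Let $\Gamma$ be an uncountable set and $K$ a compact space. If $C([0,1]^\Gamma)$ embeds linearly into $C(K)$, then $K$ maps continuously onto $[0,1]^\Gamma$. Consequently, $C(K)$ has a sublattice which is lattice isometric to $C([0,1]^\Gamma)$.
\end{thm}

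\begin{proof}
Let $\mathcal R$ be given by Lemma \ref{lem:rel}. Then $\mathcal R[K]$ contains a product $Q'$ of nondegenerate closed intervals. Since $\mathcal R$ is compact, Zorn's lemma provides a minimal closed set $F\subseteq K$ with $Q'\subseteq\mathcal R[F]$. If $V\subseteq F$ is nonempty and relatively open, then the closed set $\mathcal R[F\setminus V]$ misses a nonempty basic open box $U_V$ of $Q'$. Thus $U_V\subseteq\mathcal R[V]$.

Suppose that some $x\in F$ has a local $\pi$-base $\mathcal V$ in $F$ with $|\mathcal V|<|\Gamma|$. There is a coordinate $\gamma\in\Gamma$ that is restricted by none of the boxes $U_V$, $V\in\mathcal V$. As $\mathcal R[\{x\}]$ is finite, the $\gamma$-th factor of $Q'$ contains a number $s$ such that $p(\gamma)\neq s$ for all $p\in\mathcal R[\{x\}]$.

For each neighborhood $N$ of $x$ in $F$, choose $V\in\mathcal V$ with $V\subseteq N$, a point $p_N\in U_V$ with $p_N(\gamma)=s$, and $x_N\in V$ with $(x_N,p_N)\in\mathcal R$. The net $(x_N)$ converges to $x$. So any cluster point $p$ of $(p_N)$ satisfies $(x,p)\in\mathcal R$ and $p(\gamma)=s$, which is impossible. By Theorem \ref{thm:sap}, $K$ maps continuously onto $[0,1]^\Gamma$. Composition with this map is the required lattice isometry.
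\end{proof}

For countable $\Gamma$, the answer to (Q2) is already contained in \cite{AMRT}, so it is positive in all cases. We end with a consequence for the free Banach lattices $FBL\langle\mathbb L\rangle$ studied in \cite{AMRR}.

\begin{cor}
Let $\mathbb L$ be an uncountable distributive lattice with a maximum and a minimum. Then $FBL\langle\mathbb L\rangle$ fails property {\rm(LE)}.
\end{cor}

\begin{proof}
By \cite[Theorem 2.7]{AMRR}, $FBL\langle\mathbb L\rangle$ is lattice isomorphic to a $C(K)$-space. Any two elements of $\mathbb L$ are separated by a lattice homomorphism into $\{0,1\}$, so the canonical generators are at mutual distance at least $1$. Hence $K$ is not metrizable, and Theorem \ref{thm:main} applies.
\end{proof}

\end{document}
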